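\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Enc{\mathcal{E}}
\def\Q{\mathcal{Q}}
\def\C{\mathcal{C}}
\def\N{\mathcal{N}}
\def\trace{\mathrm{Tr}}

\begin{document}

\title[Clustering of periodic orbits]{Clustering of periodic orbits: proof and breakdown of the random matrix law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Periodic orbits of the baker's map fall into clusters whose members contain each word of length $p$ equally often. From a universality conjecture, Gutkin and Osipov deduced that for periods $n\sim\sqrt N$, $N=2^{p-1}$, the average cluster size is $\sinh\nu/\nu$ with $\nu=n^2/4N$. We prove this law unconditionally, with the conjectured error term, for every alphabet and for $n$ up to a small multiple of $\sqrt{Np\ln p}$. We also show that it fails once $n$ exceeds a large multiple of $p\sqrt{N\ln p}$, far below the expected scale $n\sim N$. Finally, we find the exponential growth rate of all moments of the cluster distribution, and the tail exponent of the spectral radius of the associated random matrices.
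\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation.}
Semiclassical theory expresses the spectral correlations of a chaotic system through pairs of periodic orbits with nearly equal actions. In the pairs that contribute systematically, both orbits run along the same pieces. They differ only in how the pieces are joined at close self-approaches, called \emph{encounters} \cite{sr,mhbha}.

Gutkin and Osipov \cite{go1} made this picture exact by means of symbolic dynamics. Periodic points of the baker's map with $q\ge2$ branches correspond to words $x=x_1\dots x_n$ over $\{0,\dots,q-1\}$, read cyclically. Two words lie in the same \emph{cluster} if every word of length $p$ occurs in them equally often. Cluster sizes thus count the partners of an orbit. For fixed $p$ and $n\to\infty$ their moments were found in \cite{go1}. In a semiclassical limit, however, $p$ has to grow with $n$.

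\subsection{Formulation of the problem and main results.}
Put
\[
\ell=p-1,\qquad N=q^{\ell},\qquad \nu=\frac{(q-1)n^2}{2qN},\qquad Z_k(n)=\sum_C|C|^k,
\]
where $C$ runs over the clusters of words of length $n$. Throughout, $q$ is fixed, $p$ is large, $\log$ has base $q$, and $\ln$ is the natural logarithm. The ratio $Z_2/(nq^n)$ is the average number of orbits in the cluster of a random orbit, up to a negligible error (Remark~\ref{orbits}).

The second moment is also a form factor. The de Bruijn graph has the words of length $\ell$ as vertices and the words of length $p$ as edges. Let $\Q$ be its $N\times N$ adjacency matrix with weight $q^{-1}e^{i\phi_a}$ on the edge $a$, the phases being independent and uniform. Words of length $n$ are rooted closed walks on this graph, so
\begin{equation}\label{ff}
\E\,|\trace\,\Q^n|^2=q^{-2n}Z_2(n).
\end{equation}
Let $q=2$ and $n=t\sqrt N$ with $t$ fixed. Conjecture 3.1(2) of \cite{go2} states that the rescaled form factor $Z_2/(2^n\sqrt N)$ agrees, up to $O(N^{-1/2})$, with that of truncated Haar unitary matrices. The latter is computed in \cite[Sec.~4]{go2} to be $\frac4t\sinh(t^2/4)+O(N^{-1/2})$. The main result of \cite{go2} is the resulting conditional formula for $Z_2$. Our first theorem proves this part of the conjecture and extends its range.

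\begin{theorem}\label{main}
There is $c_0>0$ such that, uniformly for $N^{1/4}\le n\le c_0\sqrt{Np\ln p}$,
\begin{equation}\label{law}
\frac{Z_2(n)}{nq^n}=\frac{\sinh\nu}{\nu}\left(1+O\big((1+\nu)^3N^{-1/2}\big)\right).
\end{equation}
\end{theorem}

In \cite[Sec.~6]{go2} this law is extrapolated to the whole range $\sqrt N\ll n\ll N$. The next two theorems show that the extrapolation is false.

\begin{theorem}\label{break}
There is $c_1$ such that $Z_2(n)\ge q^ne^{n/p}$ for all $n\ge c_1p\sqrt{N\ln p}$.
\end{theorem}

At the start of this range the logarithm of the average cluster size already exceeds $\sqrt N$, whereas \eqref{law} would give $O(p^2\ln p)$. Theorems~\ref{main} and~\ref{break} locate the end of the random matrix regime within a factor $O(\sqrt{\ln N})$.

\begin{theorem}\label{rate}
Fix real numbers $k\ge1$ and $\varepsilon>0$, and put $\alpha=\min\{1,\ln n/\ln N\}$. Uniformly for $n\ge N^\varepsilon$,
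\[
\frac1n\log Z_k(n)=\max\{1,k\alpha\}+O\Big(\frac{\ln p}{p}\Big).
\]
\end{theorem}

\begin{cor}\label{radius}
Let $\varrho$ be the spectral radius of $\Q$.

{\rm(a)} For $1\le u\le\frac{c_0}{3}\sqrt{p\ln p}$,
\[
\P\big(q\varrho^2\ge e^{u/\sqrt N}\big)=O\big(N^{3/2}e^{-qu^2/(2q-2)}\big).
\]

{\rm(b)} For fixed $\beta\in(\frac12,1)$ we have $\P(\varrho\ge q^{\beta-1})=\exp(-N^{\beta+o(1)})$.
\end{cor}

A universal form factor was later put forward for general non-unitary quantum graphs in \cite{go3}, at the level of rigour usual in physics. The closest rigorous results we know of concern DNA sequencing. For non-cyclic words with $n\sim\sqrt N$, Arratia, Martin, Reinert and Waterman \cite{amrw} showed that long repeats are asymptotically Poisson. Arratia, Bollob\'as, Coppersmith and Sorkin \cite{abcs} studied the limiting distribution of the number of reconstructions through random pairings. Our main term uses the same description by pairings, which is also the idea behind the encounter expansion of \cite{mhbha}.

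A limit law does not determine the mean, and here the difference matters. By Theorem~\ref{rate}, at $n\sim\sqrt N$ the ratio $Z_k/q^n$ is exponentially large for every $k>2$, because of rare words of low entropy. The case $k=2$ is exactly critical. The main new step is a bound on these words that is sharp enough to decide it.

Sec.~2 splits the encounters of a word into groups, and Sec.~3 proves two entropy inequalities. Theorem~\ref{main} is proved in Sec.~4 and the other results in Sec.~5. Sec.~6 compares the regimes and lists what remains open.

\section{Cluster counting through encounters}

\subsection{Encounters and partner orbits}
Let $x$ be a uniformly random word indexed by $\mathbb Z_n$, and let $C(x)$ be its cluster. Then $Z_k=q^n\E|C(x)|^{k-1}$. At time $i$ the walk is at the vertex $v_i=x_{i-\ell+1}\dots x_i$ and leaves by the edge $e_i=v_ix_{i+1}$. The $\ell$ positions occupied by $v_i$ form the \emph{window} of $i$. The $p$ positions occupied by $e_i$ form its \emph{support}.

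An \emph{encounter} is a pair $\{i,j\}$ with $v_i=v_j$ and $x_{i+1}\ne x_{j+1}$. We then call $v_i$ a \emph{branching} vertex and $i,j$ \emph{endpoints}. Let $\Enc$ be the set of all encounters. For $n>4p$ a given pair is an encounter with probability
\[
\theta=\frac{q-1}{qN},\qquad\text{and}\qquad \nu=\frac{\theta n^2}{2}.
\]

Let $m_{vb}$ be the number of occurrences of the edge $vb$, and put $m_v^+=\sum_bm_{vb}$. A word of $C(x)$ is determined by its initial vertex and by the order in which it uses the exits of each vertex. Hence
\begin{equation}\label{F}
|C(x)|\le nF,\qquad F=\prod_v\frac{m_v^+!}{\prod_bm_{vb}!}.
\end{equation}

A set $D$ of disjoint pairs of times defines an involution $\sigma_D$ of $\mathbb Z_n$. Call $D$ \emph{cyclic} if $i\mapsto\sigma_D(i+1)$ is a single $n$-cycle. This depends only on the cyclic order of the endpoints. A cyclic $D$ cannot pair two consecutive endpoints, since the arc between them would close into a separate cycle.

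\begin{lemma}\label{bij}
Suppose that $x$ is not a proper power and that every branching vertex is visited exactly twice. Then $|C(x)|/n$ is the number of cyclic subsets of $\Enc$.
\end{lemma}

\begin{proof}
If $\Enc$ is empty, the walk is a simple cycle and $C(x)$ consists of its $n$ rotations. Otherwise fix an endpoint $i_0$. The edge $e_{i_0}$ is used once, so $|C(x)|/n$ counts the walks of the cluster that start with this edge. Each cyclic $D\subset\Enc$ gives such a walk: list the edges $e_i$ along the cycle, starting from $i_0$.

Conversely, take such a walk and label its steps by times. The first label is $i_0$. After the label $i$ comes $i+1$ if $v_{i+1}$ is not branching, and otherwise the unique time whose edge is used next. An endpoint cannot repeat as a label, because its edge is used once. Any other label $i+1$ can only follow $i$. So there is no first repeated label, and the labels form an $n$-cycle. This cycle has the form $i\mapsto\sigma_D(i+1)$ for a unique $D\subset\Enc$. The two constructions are mutually inverse.
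\end{proof}

Let $H_m(u)=\sum_\sigma u^{\mathrm{cyc}(\sigma)}$, where $\sigma$ runs over the pairings of $2m$ points and $\mathrm{cyc}(\sigma)$ is the number of cycles of $\sigma\circ(1\,2\dots2m)$. Put $H_0(u)=u$. The Harer--Zagier formula \cite{hz} states that
\[
1+2\sum_{m\ge0}\frac{H_m(u)}{(2m-1)!!}z^{m+1}=\Big(\frac{1+z}{1-z}\Big)^u .
\]
Taking the coefficient of $u$, the number of cyclic pairings of $2m$ given times is
\begin{equation}\label{hz}
\frac{(2m-1)!!}{m+1}\quad\text{for even }m,\qquad 0\quad\text{for odd }m.
\end{equation}

\subsection{Groups of encounters}
Fix a partition of $\mathbb Z_n$ into arcs with lengths in $[p,2p)$, called \emph{blocks}. A \emph{region} is a nonempty union of blocks, and its \emph{intervals} are its maximal arcs.

The region of a set $D$ of pairs is the union of the blocks that meet the supports of its endpoints. Let $\Gamma(D)$ be the multigraph whose nodes are the intervals of this region and whose edges are the pairs of $D$. The components of $\Gamma(\Enc)$ split $\Enc$ into \emph{groups}, whose regions are disjoint.

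For a region $S$, let $\Enc_S$ be the set of encounters with both supports in $S$. Define $F_S$ as in \eqref{F}, counting only the edges supported in $S$. Call $S$ \emph{active} if $\Enc_S$ has region $S$ and $\Gamma(\Enc_S)$ is connected. Both $F_S$ and this event depend only on the symbols in $S$. The region $S$ of a group is active, and the group equals $\Enc_S$. All visits to a branching vertex are linked by encounters and so belong to one group. Therefore
\begin{equation}\label{prod}
F=\prod_{S\text{ the region of a group}}F_S .
\end{equation}

A group is \emph{regular} if it is a single encounter, or two disjoint encounters forming a path on three intervals. The same term applies to an active region. If all groups are regular, every branching vertex is visited exactly twice.

A set $D$ of disjoint pairs is a \emph{forest} if $\Gamma(D)$ has no cycles, where loops and double edges count as cycles. A subset of a forest is a forest. Revealing the intervals of each tree outwards from a root gives
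\begin{equation}\label{forest}
\P(D\subset\Enc)=\theta^{|D|}\qquad\text{for every forest }D.
\end{equation}

We will repeatedly use the following fact. A system of equations $x_i=x_j$ holds with probability $q^{-r}$, where $r$ is the size of a spanning forest of the graph formed by the equations. In particular, the probability is at most $q^{-r}$ if $r$ distinct symbols are each forced to equal a specified earlier symbol, or each a specified later one.

When $S=\mathbb Z_n$, we cut the circle and repeat $\ell$ symbols. This gives one interval of length $n+\ell$ with the same edge counts. The expectation of a nonnegative quantity is at most $N$ times its expectation with all $n+\ell$ symbols independent.

\section{Entropy of branching}

In this section $S$ is a union of disjoint intervals of total length $L$, filled with independent uniform symbols. For a nonempty word $u$, let $m_u$ count its occurrences inside the intervals, and put $m_u^+=\sum_bm_{ub}\le m_u$. For the empty word put $m_u=m_u^+=L$. Define
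\[
Y=\sum_{|v|=\ell}\sum_bm_{vb}\log\frac{m_v^+}{m_{vb}},\qquad
G=\sum_{|v|=\ell}m_v^+\log m_v^+ .
\]

The first lemma uses urn predictors of the kind familiar from universal coding \cite{kt}. Their parameters are matched as in the tree representation of the Dirichlet process \cite{fer}, so that the product over all context lengths telescopes.

\begin{lemma}\label{entropy}
We always have $\log F_S\le Y\le (L/\ell)\log L$. If $1\le\kappa\le\ell$ is an integer with $q^\kappa\ge L$, then
\begin{equation}\label{expmoment}
\E\,q^{((\ell-\kappa)Y+G)/\kappa}\le e^{2L/\kappa}.
\end{equation}
\end{lemma}

\begin{proof}
The inequality $\log F_S\le Y$ is the entropy bound for multinomial coefficients. For $j\ge0$ put
\[
G_j=\sum_{|u|=j}m_u\log m_u,\qquad
I_j=\sum_{|u|=j}\sum_bm_{ub}\log\frac{m_u^+}{m_{ub}}\le G_j-G_{j+1}.
\]
The quantity $I_j$ is a sum of nonnegative terms, one for each symbol preceded by at least $j$ symbols of its interval. For $j\le\ell$, keep only the symbols preceded by at least $\ell$ symbols, and apply Gibbs' inequality at each vertex $v$. This gives $I_j\ge Y$. Summing over $\kappa\le j<\ell$ and using $G_\ell\ge G$, we obtain
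\begin{equation}\label{telescope}
(\ell-\kappa)Y+G\le G_\kappa\qquad(0\le\kappa\le\ell).
\end{equation}
The case $\kappa=0$ gives $\ell Y\le L\log L$.

Now let $\lambda_j=q^{\kappa-j}$ and $[\lambda]_m=\prod_{0\le i<m}(1+i/\lambda)$. For $0\le j<\kappa$, consider the following way of filling the intervals in turn. The first $j$ symbols of each interval are uniform. Afterwards, if the last $j$ symbols form the word $u$, the next symbol is $b$ with probability
\[
\frac{\lambda_{j+1}+m'_{ub}}{\lambda_j+\sum_{b'}m'_{ub'}},
\]
where $m'$ denotes the counts so far. The density of this law with respect to the uniform law is
\[
M_j=\prod_{|w|=j+1}[\lambda_{j+1}]_{m_w}\Big/\prod_{|u|=j}[\lambda_j]_{m_u^+},
\]
so $\E M_j=1$. Since $m_u^+\le m_u$, the product telescopes:
\[
\prod_{j<\kappa}M_j\ \ge\ \frac{\prod_{|w|=\kappa}m_w!}{[q^\kappa]_L}\ \ge\ q^{G_\kappa}e^{-2L}.
\]
Here we used $m!\ge(m/e)^m$ and $[q^\kappa]_L\le\exp(L^2/2q^\kappa)\le e^L$. By the arithmetic--geometric mean inequality,
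\[
q^{G_\kappa/\kappa}\le e^{2L/\kappa}\,\frac1\kappa\sum_{j<\kappa}M_j .
\]
Taking expectations and using \eqref{telescope} proves \eqref{expmoment}.
\end{proof}

For $L\approx\sqrt N$ the coefficient of $Y$ in \eqref{expmoment} is close to $1$, which reflects the criticality of $k=2$. The next lemma supplies the margin. A vertex visited often contributes substantially to $G$. At a vertex visited rarely, the entropy overestimates the number of exit orders.

\begin{lemma}\label{vertex}
For all large $\kappa$,
\[
\kappa(Y-\log F_S)+G\ \ge\ Y\big(\log(\kappa\ln\kappa)-O(1)\big).
\]
\end{lemma}

\begin{proof}
It suffices to treat one vertex. Let it have $m$ visits, contribute $y\le m$ to $Y$, and contribute the factor $f$ to $F_S$. With $B=\kappa\ln\kappa$, we must show
\begin{equation}\label{onevertex}
\kappa(y-\log f)+m\log m\ge y(\log B-O(1)).
\end{equation}
This is clear if $y=0$ or $m\ge B$, so assume $y>0$ and $m<B$.

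Let $r\ge1$ be the number of visits that do not use a fixed most frequent exit. Then $m-r\ge m/q$ and $y\le r\log(em)$. The number $fq^{-y}$ is the probability that a multinomial vector equals its mean. By Stirling's formula,
\[
fq^{-y}\le\binom mr\Big(\frac rm\Big)^r\Big(1-\frac rm\Big)^{m-r}
\le\sqrt{\frac{m}{2\pi r(m-r)}}\le\min\Big\{\frac1{\sqrt\pi},\sqrt{\frac q{2\pi r}}\Big\}.
\]
Thus $y-\log f\ge\delta\ln(2r)$ for some $\delta=\delta(q)>0$.

If $y\le\sqrt\kappa$, the first term of \eqref{onevertex} is at least $\delta\kappa\ln2\ge y\log B$. If $y>\sqrt\kappa$, then $r\ge\kappa^{1/3}$ and that term is at least $\delta B/3$. Since $\log z\le\delta z/3+O(1)$ for $z>0$, we have $\delta B/3\ge m\log(B/m)-O(m)$. The left side of \eqref{onevertex} is then at least $m(\log B-O(1))$, and $m\ge y$.
\end{proof}

\section{Uniform asymptotics of the second moment}

In this section $N^{1/4}\le n\le c_0\sqrt{Np\ln p}$ with $c_0\le1$. Implied constants do not depend on $c_0$.

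Let $\mathcal S(s,g)$ be the set of regions with $s$ blocks and $g$ intervals. Their lengths satisfy $ps\le L\le3ps$. Put
\[
\Lambda=\frac{n}{ps}\ge1,\qquad \mu=\max\{g,s/20\}.
\]
Choosing the first block and the number of blocks of each interval gives
\begin{equation}\label{regions}
|\mathcal S(s,g)|\le\Big(\frac{en}{pg}\Big)^g2^s\le e^{O(s)}\Lambda^g .
\end{equation}
For $S=\mathbb Z_n$ we have $s\ge n/2p$, so the factor $N$ from cutting the circle is absorbed in $e^{O(s)}$. Call a region \emph{large} if $3ps>N^{1/1000}$, and \emph{small} otherwise.

\subsection{Large groups}

\begin{lemma}\label{active}
$\sum_{S\in\mathcal S(s,g)}\P(S\text{ is active})\le e^{O(s)}N^{1-0.49\mu}$.
\end{lemma}

\begin{proof}
If $S$ is active, $\Gamma(\Enc_S)$ has a spanning tree. Root it at a fixed interval. The tree is specified by one time in each other interval and the partner of that time in $S$. For each such choice the windows agree with probability $N^{1-g}$. So
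\[
\P(S\text{ is active})\le(L/g)^gL^{g-1}N^{1-g}.
\]
By \eqref{regions} the sum is at most $e^{O(s)}N(pn/N)^g\le e^{O(s)}N^{1-0.49g}$. This proves the lemma when $g\ge s/20$.

For a second bound, order the positions of $S$ interval by interval. Every block of an active region meets the support of an endpoint. Possibly after reversing the order, at least $s/2$ blocks meet supports of endpoints that have an earlier partner. Take a maximal set of such endpoints at mutual distances at least $p$. The supports of the times at distance less than $p$ from a given time meet at most four blocks. Hence the set has at least $r=\lceil s/8\rceil$ elements. Their windows are disjoint and copy earlier symbols, so
\[
\P(S\text{ is active})\le2\binom Lr\Big(\frac LN\Big)^r\le2\Big(\frac{24epL}{N}\Big)^r\le2N^{-0.06s}.
\]
For $g<s/20$ the sum is therefore at most $e^{O(s)}N^{0.51g-0.06s}\le e^{O(s)}N^{-0.49s/20}$.
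\end{proof}

\begin{prop}\label{large}
If $c_0$ is small enough, then
\[
\sum_{S\text{ large}}\E[F_S;\,S\text{ is active}]\le\exp(-N^{1/2000}).
\]
\end{prop}

\begin{proof}
It suffices to bound the sum over each class $\mathcal S(s,g)$ of large regions by $2e^{-s}$.

On the event $Y\le0.4\mu\ell$ we have $F_S\le N^{0.4\mu}$. By Lemma~\ref{active} this event contributes at most $e^{O(s)}N^{1-0.09\mu}\le e^{-s}$.

For the complementary event take $\kappa=\lceil\log(3ps)\rceil$. Then $q^\kappa\ge L$ and $\ell/1000\le\kappa\le0.51\ell$. Moreover
\[
\ell-2\kappa\ge2\log\Lambda+\log(N/n^2)-O(1).
\]
Lemma~\ref{vertex} and the bound $n^2\le c_0^2Np\ln p$ give
\begin{align*}
\log F_S-\frac{(\ell-\kappa)Y+G}{\kappa}
&\le-\frac Y\kappa\big(\ell-2\kappa+\log(\kappa\ln\kappa)-O(1)\big)\\
&\le-\frac Y\kappa(2\log\Lambda+A),
\end{align*}
where $A=2\log(1/c_0)-O(1)$ is positive for small $c_0$. If $Y>0.4\mu\ell$, then $Y/\kappa\ge3\mu/4$. Since $L/\kappa=O(s)$, \eqref{expmoment} and \eqref{regions} yield
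\[
\sum_{S\in\mathcal S(s,g)}\E[F_S;\,Y>0.4\mu\ell]
\le e^{O(s)}\Lambda^{g-3\mu/2}q^{-3A\mu/4}\le e^{O(s)}q^{-3As/80}.
\]
For small $c_0$ this is at most $e^{-s}$.
\end{proof}

\subsection{Small groups}
Let $T_S$ be the number of forests contained in $\Enc_S$, including the empty one.

\begin{prop}\label{small}
We have
\[
\eta:=\sum_{S\text{ small}}\E[F_S+T_S;\,S\text{ is active and not regular}]
=O\big((1+\nu)^{3/2}N^{-1/2}\big).
\]
\end{prop}

\begin{proof}
A forest in $S$ has fewer than $s$ pairs, so $T_S\le L^{2s}$. A small region has $L<2ps$, so $F_S\le L^{3s}$ by Lemma~\ref{entropy}. Hence $F_S+T_S\le2N^{0.06\mu}$. By Lemma~\ref{active} the class $\mathcal S(s,g)$ contributes at most $N^{1-s/50}$, and the regions with $s>200$ contribute $O(N^{-2})$ in total.

Now let $s\le200$. There are $O(n^g)$ regions with $g$ intervals. The weight $F_S+T_S$ is $p^{O(1)}$, and so is the number of ways to place boundedly many encounters in $S$. Call a contribution \emph{negligible} if it is $O(N^{-0.55})$. The spanning tree bound shows that $g\ge4$ contributes $p^{O(1)}n^gN^{1-g}$, which is negligible.

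For $g\le3$ we use the following observation.
\begin{itemize}
\item[$(*)$] Distinct encounters $\{i,i+d\}$ and $\{i',i'+d\}$ with the same shift satisfy $|i-i'|>\ell$.
\end{itemize}
Indeed, if $0<i'-i\le\ell$, the second encounter forces $x_{i+1}=x_{i+d+1}$.

\smallskip\noindent\emph{Two or three intervals.}
A loop imposes $\ell$ independent equations inside one interval. A double edge imposes $2\ell$ independent equations on two intervals. For equal shifts this follows from $(*)$. For shifts $d\ne d'$, a cycle of equations would alternate between the two encounters and move by a nonzero multiple of $d-d'$, which is impossible. Each further interval costs another factor $1/N$. So graphs with a loop or a double edge contribute $p^{O(1)}(n/N)^g$, which is negligible.

Two irregular cases remain, both with $g=3$ and $F_S+T_S=O(1)$. The first is a pair of encounters with a common endpoint. It contributes $O(n^3/N^2)$.

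The second is a triangle. A cycle of equations must now run around the three intervals. If the three shifts do not sum to zero, there is no such cycle. The equations then have probability $N^{-3}$, and the contribution is negligible. If the shifts sum to zero, use them to align the intervals, and let $\Delta=O(p)$ be the spread of the three aligned encounter times. The equations contain exactly $(\ell-\Delta)_+$ cycles, which are disjoint triangles. Their rank is therefore $2\ell+\min\{\ell,\Delta\}$. There are $O(n^3(1+\Delta))$ placements with a given $\Delta$, and the total is again $O(n^3/N^2)$.

\smallskip\noindent\emph{One interval.}
There are at least two encounters. Write them as $(i,j)$, $(i',j'),\dots$, with shifts $d=j-i>0$, $d'=j'-i'>0,\dots$. Let $\Delta$ be the distance from the first endpoint to the last.

Suppose $\Delta\le\ell$. If two encounters had $j<j'$, applying them alternately would give
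\[
x_{j+1}=x_{j+1-d'}=x_{j+1-d'-d}=x_{j+1-d}=x_{i+1},
\]
a contradiction. So all encounters share their right endpoint $j$. There is a single branching vertex, and all its visits but the last use the same exit. Thus $F_S\le\Delta+1$ and $T_S=1$.

Let $i_1<i_2$ be the first two visits. The equations $v_{i_1}=v_{i_2}=v_j$ determine $\ell+j-i_2$ symbols from earlier ones. They also determine $\ell+i_2-i_1$ symbols from later ones. So their probability is at most $N^{-1}q^{-\Delta/2}$, and the contribution is at most
\[
\frac nN\sum_\Delta\Delta(\Delta+2)q^{-\Delta/2}=O(n/N).
\]

Suppose $\Delta>\ell$. If two right endpoints, or two left endpoints, are at least $\ell/10$ apart, the corresponding two encounters have probability at most $N^{-1.1}$. Otherwise all shifts exceed $0.8\ell$, and by $(*)$ we can take two encounters with $d<d'$. The windows of $j$ and $j'$ share at least $0.9\ell$ positions $\tau$, and for each of them $x_{\tau-d}=x_{\tau-d'}$. This determines $0.9\ell$ symbols at positions up to $i$ from earlier ones. The window of $j$ contains another $0.8\ell$ determined symbols to the right of $i$. In both cases the contribution is at most $p^{O(1)}nN^{-1.1}$, which is negligible.

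Altogether $\eta=O(n/N+n^3/N^2+N^{-0.55})$, which gives the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
Let $\N$ be the number of cyclic forests contained in $\Enc$. Let $\mathcal I$ be the event that some group is not regular.

Outside $\mathcal I$, the only cycles of $\Gamma(\Enc)$ are isolated loops. Such a loop pairs consecutive endpoints, so it lies in no cyclic subset. Lemma~\ref{bij} then gives $|C(x)|=n\N$ unless $x$ is a proper power. A proper power outside $\mathcal I$ has no encounters, since a branching vertex would be visited at least four times. Hence
\begin{equation}\label{split}
\Big|\frac{Z_2}{nq^n}-\E\N\Big|\le\E[F;\mathcal I]+\E[\N;\mathcal I]+nq^{-n/2}.
\end{equation}

\smallskip\noindent\emph{The first error term.}
In \eqref{prod}, single out an irregular group. Write every other factor as $1+(F_S-1)$ and expand. Disjoint regions are independent, so
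\[
\E[F;\mathcal I]\le\big(\eta+e^{-N^{1/2000}}\big)\exp\Big(\sum_S\E[F_S-1;\,S\text{ is active}]\Big).
\]
Single encounters have $F_S=2$ and contribute at most $\binom n2\theta\le\nu$ to the sum. Regular groups of two encounters contribute $O(n^3p/N^2)=o(1)$. All other regions contribute $o(1)$ by Propositions~\ref{large} and~\ref{small}. Thus
\begin{equation}\label{error}
\E[F;\mathcal I]=O\big(e^\nu(1+\nu)^{3/2}N^{-1/2}\big).
\end{equation}

\smallskip\noindent\emph{The second error term.}
By \eqref{forest}, the expected number of forests of $m$ pairs in $\Enc$ is at most $\nu^m/m!$. If there is an irregular group with a small region $S$, every forest in $\Enc$ splits into a forest in $\Enc_S$ and a forest supported outside $S$. By independence this case contributes at most $\eta e^\nu$.

The probability that some group has a large region is at most $e^{-N^{1/2000}}$, by Proposition~\ref{large}. Separating the forests with at most $p^2$ pairs from the rest, this case contributes at most
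\[
n^{2p^2}e^{-N^{1/2000}}+\sum_{m>p^2}\frac{\nu^m}{m!}=O(N^{-1}),
\]
because $\nu\le p\ln p$. So $\E[\N;\mathcal I]$ also satisfies the bound \eqref{error}.

\smallskip\noindent\emph{The main term.}
Call two times \emph{near} if their distance is at most $6p$. Consecutive endpoints in one interval are near. Suppose that a cyclic $D$ has at most one near pair of endpoints. Then the only possible cycle in $\Gamma(D)$ is a loop on that pair, which a cyclic $D$ cannot contain. So $D$ is a forest.

Among $2m$ independent uniform times, a coincidence has probability $O(m^2/n)$, and two near pairs have probability $O(m^4p^2/n^2)$. By \eqref{hz} and \eqref{forest},
\begin{align*}
\E\N&=\sum_{m\text{ even}}\frac{n^{2m}}{(2m)!}\,\frac{(2m-1)!!}{m+1}\,\theta^m
\Big(1+O\Big(\frac{m^2}n+\frac{m^4p^2}{n^2}\Big)\Big)\\
&=\sum_{m\text{ even}}\frac{\nu^m}{(m+1)!}+O\Big(\frac{\nu^2e^\nu}{n}\Big).
\end{align*}
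In the second line we used $(1+\nu)p^2\le n$. The last sum equals $\sinh\nu/\nu$, and $\nu^2/n=O(\nu^{3/2}N^{-1/2})$. Since $e^\nu=O((1+\nu)\sinh\nu/\nu)$, the theorem follows from \eqref{split}. \qed

\section{Estimation of cluster sizes for long orbits}

We use one consequence of H\"older's inequality. If a set $\mathcal X$ of words meets at most $J$ clusters, then
\begin{equation}\label{holder}
\sum_C|C\cap\mathcal X|^k\ge|\mathcal X|^k/J^{k-1}.
\end{equation}

\subsection{Proof of Theorem~\ref{rate}}
\emph{Lower bound.} Clearly $Z_k\ge q^n$. Put $h=\min\{p,\lfloor\log(n/p^4)\rfloor\}$. Let $\mathcal X$ consist of the words made of $\lfloor n/p\rfloor$ segments, each of $p-h$ zeros followed by $h$ free symbols, padded with zeros to length $n$. Then
\[
\log|\mathcal X|=h\lfloor n/p\rfloor\ge n\big(\alpha-O(\ln p/p)\big).
\]
Any $p$ consecutive positions contain at most $h$ free ones, arranged in one of at most $3p$ patterns. So all the words of $\mathcal X$ together use at most $M=3pq^h\le3n/p^3$ different edges. They meet at most $\binom{n+M}{M}=e^{O(n/p)}$ clusters, and \eqref{holder} gives the lower bound.

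\emph{Upper bound.} If $n\ge N/q^2$, the trivial bound $Z_k\le q^{kn}$ suffices. Otherwise apply Lemma~\ref{entropy} to the cut circle, with $L=n+\ell$ and $\kappa=\lceil\log L\rceil\le\ell$. From $Y\le L\kappa/\ell$ we get
\[
(k-1)Y\le\frac{\ell-\kappa}{\kappa}Y+\Big(\frac{k\kappa}{\ell}-1\Big)_+L .
\]
By \eqref{F} and \eqref{expmoment},
\[
Z_k\le q^nn^{k-1}\E q^{(k-1)Y}\le q^n\,n^{k-1}Ne^{2L/\kappa}\,q^{(k\kappa/\ell-1)_+L}.
\]
Since $\kappa/\ell=\alpha+O(1/p)$ and $\kappa\ge\varepsilon\ell$, this is the required bound. \qed

\begin{rem}\label{orbits}
In the range of Theorem~\ref{main} one may count orbits in place of words. Let $\C$ be the set of rotation classes in $C$, and let $C'$ be the set of proper powers in $C$. Then $0\le n|\C|-|C|\le n|C'|$. Two squares lie in one cluster exactly when their roots do, and there are at most $nq^{n/3}$ higher powers. Theorem~\ref{rate} gives
\[
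\sum_C|C'|^2\le2Z_2(\lfloor n/2\rfloor)+2n^2q^{2n/3}\le q^{(2/3+o(1))n}.
\]
By the triangle inequality in $\ell^2$, $n^2\sum|\C|^2=Z_2(1+O(q^{-n/7}))$. So the average cluster size $\sum|\C|^2/\sum|\C|$ of \cite{go2} also satisfies \eqref{law}.
\end{rem}

\subsection{Proof of Theorem~\ref{break}}
By Theorem~\ref{rate} we may assume $n\le N^{3/4}$. We insert a fixed marker many times into an otherwise free word and permute the pieces between the markers.

Let $K=\lfloor n/4\ell\rfloor$, and define the integers $h$ and $r$ by
\[
q^h\le\frac{K}{p\ln p}<q^{h+1},\qquad r=\ell-h\ge\ell/4 .
\]
The marker is $w=0^{r-1}1$. Let $\mathcal X$ be the set of words $wz_1wz_2\cdots wz_K$ of length $n$ in which the $z_i$ are distinct, have length at least $\ell$, and do not contain $w$. Two occurrences of $w$ cannot overlap, so the word determines the $z_i$.

To bound $|\mathcal X|$ from below, start the $i$th marker, for $2\le i\le K$, at any of the $\ell$ offsets in $[4\ell(i-1),4\ell(i-1)+\ell)$. Then $2\ell\le|z_i|\le8\ell$ for all $i$. Choose the $z_i$ in turn. At each step at least half of the words of the required length are allowed, because $8\ell q^{-r}\le1/4$ and $K\le q^{2\ell}/4$. Hence
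\[
|\mathcal X|\ge\ell^{K-1}2^{-K}q^{n-rK}.
\]

Permuting the $z_i$ splits $\mathcal X$ into classes of $K!$ words. Every support meets one or two of the $z_i$. The edges that meet only one lie in some $wz_iw$, so their counts are constant on a class. The other $hK$ edges have the form $uwu'$ with $u,u'$ nonempty and $|u|+|u'|=h+1$. There are at most $M=hq^{h+1}\le qK/\ln p$ words of this form. A class therefore meets at most
\[
\binom{hK+M}{M}\le\big(e(1+p\ln p)\big)^M=e^{O(K)}
\]
clusters. Apply \eqref{holder} with $k=2$ to each class and add the results. Using $q^{-r}=q^h/N\ge K/(qNp\ln p)$, we find
\[
Z_2\ge|\mathcal X|\,K!\,e^{-O(K)}\ge\frac{q^n}{\ell}\Big(\frac{\delta n^2}{Np^2\ln p}\Big)^K
\]
for some $\delta=\delta(q)>0$. As $K\ge n/5p$, it suffices to choose $c_1$ with $\delta c_1^2\ge e^6$. \qed

\subsection{Proof of Corollary~\ref{radius}}
We claim that
\begin{equation}\label{sandwich}
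N^{-2}Z_2(n)\le\E(q\varrho)^{2n}\le Z_2(n+\ell).
\end{equation}
The left inequality follows from \eqref{ff}. For the right one, bound $(q\varrho)^{2n}$ by the squared Hilbert--Schmidt norm of $(q\Q)^n$. Its expectation counts the pairs of walks of length $n$ with the same start, the same end and the same edge counts. Close both walks by the unique path of length $\ell$ from the end to the start. This maps such pairs injectively to pairs counted by $Z_2(n+\ell)$.

(a) Put $\gamma=(q-1)/2q$ and $n=\lceil u\sqrt N/2\gamma\rceil$. Theorem~\ref{main} gives
\[
Z_2(n+\ell)=O\big(N^{3/2}q^ne^{\gamma n^2/N}\big).
\]
By Markov's inequality the probability is $O(N^{3/2}e^{\gamma n^2/N-un/\sqrt N})=O(N^{3/2}e^{-u^2/4\gamma})$.

(b) Take $n=\lfloor N^\alpha\rfloor$. If $\frac12<\alpha<\beta$, then \eqref{sandwich}, Theorem~\ref{rate} and Markov's inequality bound the probability by $q^{-2(\beta-\alpha+o(1))n}$. If $\beta<\alpha<1$, then, since $\varrho\le1$,
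\[
q^{(2\alpha+o(1))n}\le\E(q\varrho)^{2n}\le q^{2\beta n}+q^{2n}\,\P(\varrho\ge q^{\beta-1}).
\]
So the probability is at least $q^{-2n}$. Letting $\alpha\to\beta$ in both bounds finishes the proof. \qed

\section{Discussion}

The average cluster size follows the random matrix law as long as the mean number $\nu$ of encounters is below a small multiple of $p\ln p$. Once $\nu$ exceeds a large multiple of $p^2\ln p$, it is far larger than that law predicts. For $n=N^\alpha$ with $\frac12<\alpha\le1$ it equals $q^{(2\alpha-1+o(1))n}$, and this rate is attained by words confined to a small part of the de Bruijn graph. In particular it is $q^{(1-o(1))n}$ for $n=\tau N$ with any fixed $\tau>0$. So the exponential rate shows no transition at the Heisenberg time.

The breakdown is hard to see for small graphs. At $p=9$, the value used for the cluster sizes in \cite{go2}, the scale $p\sqrt{N\ln p}\approx213$ is comparable with $N=256$.

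There is a matching picture for the spectrum. Let $q=2$. Corollary~\ref{radius}(a) shows that with high probability no eigenvalue lies further than $O(\sqrt{\ln N/N})$ outside the edge $|z|^2=\frac12$. Its factor $e^{-u^2}$ is the Gaussian decay of the truncated unitary density quoted in \cite[Sec.~3]{go2}. Further out, the density at $|z|^2=\xi\in(\frac12,1)$ was assumed in \cite[Sec.~6]{go2} to decay as $e^{-N\Phi(\xi)}$. By Corollary~\ref{radius}(b), the expected number of eigenvalues with $|z|^2\ge\xi$ is instead $\exp(-N^{\beta+o(1)})$, where $\beta=1+\frac12\log_2\xi<1$.

Two questions remain open. We have not proved the first part of Conjecture 3.1 of \cite{go2}, which concerns the local eigenvalue density at the edge. We have also not determined where, between the scales $\sqrt{Np\ln p}$ and $p\sqrt{N\ln p}$, the law \eqref{law} stops holding.

\end{document}
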